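\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hodd}{\mathcal{H}^{odd}(2,2)}
\newcommand{\ED}{\Omega E_D^{odd}(2,2)}
\newcommand{\GL}{GL_2^{+}(\mathbb{R})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}

\title[Nonarithmetic orbifolds in genus three]{A short proof of the classification of nonarithmetic affine invariant orbifolds in $\mathcal{H}^{\MakeLowercase{odd}}(2,2)$ and $\mathcal{H}(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

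\begin{document}

\begin{abstract}
We give a short proof of Ygouf's classification of the three-dimensional nonarithmetic affine invariant orbifolds in $\Hodd$ and $\HH(3,1)$. The argument takes place on a small disc in one isoperiodic leaf and uses no cylinder diagrams.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and results}

A translation surface is a pair $(X,\omega)$ formed by a compact Riemann surface and a nonzero holomorphic $1$-form. Prescribing the orders $\kappa=(k_1,\dots,k_n)$ of the labeled zeroes of $\omega$ defines a stratum $\HH(\kappa)$, on which $\GL$ acts. By the work of Eskin, Mirzakhani and Mohammadi \cite{EMM}, the orbit closures are affine invariant orbifolds. Each of them has a rank and a field of definition, and is called nonarithmetic when this field is not $\Q$.

In genus 2, the nonarithmetic examples were found by Calta \cite{Ca} and McMullen, and McMullen \cite{McM07} classified the orbit closures. He also constructed the Prym eigenform loci $\Omega E_D$ in genus up to 5 \cite{McM06}. In genus 3, the classification in rank at least two was completed by Aulicino and Nguyen \cite{AN} and by Mirzakhani and Wright \cite{MW}. In rank one, Apisa \cite{Ap} treated the hyperelliptic components. Saturated orbit closures in principal strata are described in \cite{Wi} and \cite{Ya}. For the two remaining components of genus 3 with two zeroes, Ygouf \cite{Yg} proved the following.

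\begin{theorem}\label{TA}
Every nonarithmetic, rel-invariant, rank one affine invariant orbifold in $\Hodd$ is a connected component of $\ED$ for some nonsquare $D$.
\end{theorem}

\begin{theorem}\label{TB}
Every rel-invariant, rank one affine invariant orbifold in $\HH(3,1)$ is arithmetic.
\end{theorem}

Rel-invariant means saturated by the isoperiodic foliation. In these two strata, the rel-invariant orbifolds of rank one are exactly those of complex dimension 3. The purpose of this text is to give a simpler proof of both theorems.

\subsection{Outline of the proof}

The proof in \cite{Yg}, the only earlier one we know, is by cylinder deformations. In $\Hodd$ it starts from a computer-generated list of cylinder diagrams and treats the five diagrams with four cylinders in turn.

We use nonarithmeticity in a different way. By the general results of Wright \cite{Wr} and Filip \cite{Fi}, a Galois conjugate of the plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ is locally constant and always contains a holomorphic form. Filip's theorem is optional in \cite{Yg} and essential here. We differentiate this form along an isoperiodic leaf and keep track of its poles. In $\HH(3,1)$, one residue gives a contradiction. In $\Hodd$, the surfaces are plane quartics
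\[
(x^2+y+a)(y^2+x+b)+fxy+px+qy+r=0,
\]
and the leaf solves an explicit differential system in the six coefficients. The conjugate form forces $p/q$ to be constant. The system then forces the quartic to be symmetric in $x$ and $y$, and this symmetry is the Prym involution.

Both arguments are local, and neither uses the action of $\GL$. They apply to any isoperiodic leaf along which the Hodge structure splits into three planes, see Propositions \ref{local22} and \ref{local31}.

\subsection{Organisation of the paper}

Section \ref{framework} contains the definitions and the two results we quote. Section \ref{toolkit} explains how to differentiate along a leaf. Theorem \ref{TA} is proved in Section \ref{H22} and Theorem \ref{TB} in Section \ref{H31}. These two sections are independent.

\subsection{Acknowledgements}

Several ideas are borrowed. Differentiating while an abelian integral is held fixed is standard in Whitham theory and in variational formulas of Rauch type \cite{Kr,KK}. For the isoperiodic foliation, see McMullen \cite{McM13}. The use of Galois conjugate eigenforms goes back to M\"oller \cite{Mo}. Mirzakhani and Wright \cite[\S 7]{MW} played the splitting of the Hodge structure against the derivative of the period matrix. Yang \cite{Ya} recently used first order residue relations of the kind that opens the proof of Proposition \ref{local31}. His inequalities between rank and rel do not exclude the orbifolds considered here.

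\section{Framework}\label{framework}

From now on $X$ has genus 3 and $\omega$ has two zeroes, $\Sigma=\{P,Q\}$. The class of $\omega$ in $H^1(X,\Sigma,\C)$ gives local coordinates on the stratum, called period coordinates. An affine invariant orbifold $\M$ is a closed, connected, properly immersed suborbifold given in these coordinates by real linear equations. Its field of definition $k(\M)$ is the smallest field over which the equations can be written.

Let $\rho:H^1(X,\Sigma,\C)\to H^1(X,\C)$ be the natural map. The orbifold $\M$ is rel-invariant when $T\M$ contains $\ker\rho$. It has rank one when $\rho(T\M)$ is the complexification of the plane
\[
W_1=\langle \mathrm{Re}\,\omega,\mathrm{Im}\,\omega\rangle\subset H^1(X,\R).
\]
The next statement is the rank one case of a theorem valid for all affine invariant orbifolds in all strata.

\begin{thm}[{\cite[Theorem 1.5]{Wr}, \cite[Theorems 1.3 and 1.6]{Fi}}]\label{split}
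Let $\M$ have rank one. Then $k(\M)$ is a totally real number field, say of degree $d$, and $W_1$ is defined over it. The Galois conjugates $W_1,\dots,W_d\subset H^1(X,\R)$ of $W_1$ are locally constant on $\M$, in direct sum, and pairwise orthogonal for the cup product. At every point of $\M$, each $W_j\otimes\C$ is spanned by a holomorphic form and its complex conjugate.
\end{thm}

A Prym involution of $(X,\omega)$ is a holomorphic involution of $X$ whose space $\Omega^-(X)$ of anti-invariant holomorphic forms has dimension 2 and contains $\omega$. It defines the polarized abelian surface $\Omega^-(X)^*/H_1^-(X,\Z)$. One calls $(X,\omega)$ a Prym eigenform of discriminant $D$ if the real quadratic order $\mathcal{O}_D$ acts on this abelian surface as a proper subring of self-adjoint endomorphisms, with $\omega$ as an eigenvector. Proper means that the action extends to no larger order. The Prym eigenforms of discriminant $D$ in $\Hodd$ form the locus $\ED$.

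\begin{thm}[{\cite[Theorem 3.2]{McM06}, \cite[\S 3.2]{LN}}]\label{prym}
The locus $\ED$ is closed and $\GL$-invariant. Each of its points has a neighborhood in $\ED$ whose elements are obtained from that point by an isoperiodic deformation followed by an element of $\GL$.
\end{thm}

\section{Preparation of a toolkit}\label{toolkit}

\subsection{Differentiating along a leaf}

A \emph{rel disc} is a small disc $(X_t,\omega_t)$ in an isoperiodic leaf. On it, the absolute periods of $\omega$ are constant and the relative period $t=\int_P^Q\omega$ is a coordinate. We identify the cohomology groups of the fibers, view $H^1(X,\C)$ as a subspace of $H^1(X\setminus\Sigma,\C)$, and usually omit the index $t$. By a \emph{function} we mean a meromorphic function on the total space of the family with poles only along $P$ and $Q$. The symbol $du$ stands for the differential of $u$ along the fibers.

Let $z_P=\int_P\omega$ be the primitive of $\omega$ based at $P$. Its determinations differ by absolute periods, which do not depend on $t$. Hence the vector field $\partial/\partial t$ in the coordinates $(z_P,t)$ is well defined away from the zeroes. We call it $D_P$, and we define $D_Q$ in the same way.

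\begin{prop}\label{derive}
For every function $u$, the following hold.
\begin{enumerate}
\item $D_Qu-D_Pu=du/\omega$.
\item Near $P$, write $z_P=w^{n+1}$, where $n$ is the order of $P$. Then $D_P$ acts on the Laurent series of $u$ in $w$ by differentiating its coefficients. In particular $D_P$ does not increase the order of the pole along $P$. The same holds for $D_Q$ along $Q$.
\item In $H^1(X\setminus\Sigma,\C)$, the derivative of the class of $u\omega$ is the class of $(D_Pu)\omega$, and also that of $(D_Qu)\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim follows from $z_P=z_Q+t$. The second holds because $(w,t)$ are coordinates near $P$ in which $D_P=\partial/\partial t$. For the third, transport a loop of $X\setminus\Sigma$ by the flow of $D_P$ or $D_Q$. These flows preserve $\omega$, so it suffices to differentiate under the integral sign.
\end{proof}

\subsection{Hodge planes}

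\begin{dfn}
A \emph{Hodge plane} on a rel disc is a fixed plane $W\subset H^1(X,\R)$, orthogonal to $\omega$, such that $W\otimes\C$ contains a nonzero holomorphic form on $X_t$ for every $t$.
\end{dfn}

Since $W$ is real, this form is unique up to scale and is not proportional to $\omega$. We may therefore write it as $u\omega$, where $u$ is a function that is nonconstant on each fiber. All the derivatives of its class lie in $W\otimes\C$.

By Theorem \ref{split}, if $\M$ is nonarithmetic, rel-invariant and of rank one, then $W_2$ is a Hodge plane on every rel disc in $\M$.

\section{The stratum $\mathcal{H}^{odd}(2,2)$}\label{H22}

Consider a rel disc in $\Hodd$ made of nonhyperelliptic curves. We shrink it around its center whenever needed. Let $x\omega$ and $y\omega$ be holomorphic forms, not proportional to $\omega$, that vanish at $P$ and at $Q$ respectively. Then $x,y$ are affine coordinates on the canonical model of $X$. This model is a smooth quartic $F(x,y)=0$, tangent to the line at infinity at $P$ and $Q$. The poles of $x$ at $(P,Q)$ have orders $(1,2)$, and those of $y$ have orders $(2,1)$.

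The part of degree 4 of $F$ is a multiple of $x^2y^2$, and smoothness at infinity means that $x^3$ and $y^3$ occur in $F$. Translating $x$ and $y$ removes the terms $xy^2$ and $x^2y$. After rescaling, $F$ is $x^2y^2+x^3+y^3$ plus terms of degree at most 2. We write it as
\begin{equation}\label{normal}
F=UV+G,\qquad U=x^2+y+a,\quad V=y^2+x+b,\quad G=fxy+px+qy+r,
\end{equation}
where $a,b,f,p,q,r$ are holomorphic in $t$. We have $G\neq0$ because $F$ is irreducible. At $P$, the pole of $V$ has order 4 and that of $G$ has order at most 3. Hence $U=-G/V$ vanishes at $P$. Likewise $V$ vanishes at $Q$.

Finally, $\omega=c(t)\,dx/F_y=-c(t)\,dy/F_x$ with $c(t)\ne0$. We change the time parameter so that $d/dt$, $D_P$ and $D_Q$ are all multiplied by $c(t)$, and denote the new time derivative by a dot. Proposition \ref{derive}(1) then reads
\begin{equation}\label{jump}
\begin{aligned}
D_Qx-D_Px&=F_y=2yU+V+fx+q,\\
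D_Py-D_Qy&=F_x=2xV+U+fy+p.
\end{aligned}
\end{equation}

\begin{prop}\label{flow}
We have
\begin{equation}\label{Dxy}
\begin{aligned}
D_Qx&=V-2fx-q, &\qquad D_Px&=-(2yU+3fx+2q),\\
D_Py&=U-2fy-p, & D_Qy&=-(2xV+3fy+2p),
\end{aligned}
\end{equation}
and the coefficients of $F$ satisfy
\begin{equation}\label{ode}
\begin{aligned}
\dot a&=5p-2fa, &\qquad \dot p&=4(bq-fa)-(4f+3)p,\\
\dot b&=5q-2fb, & \dot q&=4(ap-fb)-(4f+3)q,\\
\dot f&=-4r-3f(1+f), & \dot r&=3pq-4(aq+bp+fab)+(1-8f)r.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{jump}, $D_Qx-V=D_Px+2yU+fx+q$. By Proposition \ref{derive}(2), the left side has a pole of order at most 2 at $Q$, and the right side has a pole of order at most 1 at $P$. The product of this function with $\omega$ is thus a holomorphic form vanishing at $P$, so the function equals $\alpha x+\beta$, with $\alpha,\beta$ depending only on time. In the same way $D_Py-U=\gamma y+\delta$.

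Apply $D_P$ to the equation $F=0$ and use \eqref{jump}. This gives, on $X$,
\[
\dot F=-F_x\,D_Px-F_y\,D_Py=D_Px\cdot D_Qy-D_Qx\cdot D_Py .
\]
So $\dot F$ is congruent modulo $F$ to the polynomial
\begin{align*}
R={}&\bigl(2yU+(f-\alpha)x+q-\beta\bigr)\bigl(2xV+(f-\gamma)y+p-\delta\bigr)\\
&-(V+\alpha x+\beta)(U+\gamma y+\delta)-(4xy-1)F,
\end{align*}
whose last term serves to replace $UV$ by $-G$. The terms of degree at least 3 in $R$ are
\[
-2(\alpha+\gamma)x^2y^2+(2f-3\alpha)x^3+(2f-3\gamma)y^3-2(p+\delta)x^2y-2(q+\beta)xy^2 .
\]
As $\dot F$ has degree at most 2, this expression is proportional to $x^2y^2+x^3+y^3$. Therefore $\alpha=\gamma=-2f$, $\beta=-q$ and $\delta=-p$, which proves \eqref{Dxy}. With these values,
\begin{align*}
R={}&(1-4xy)G+U(6fy^2+4py+2fx+q)+V(6fx^2+4qx+2fy+p)\\
&+5f^2xy+4f(px+qy)+3pq,
\end{align*}
and so
\begin{align*}
\dot F=R-8fF={}&(5q-2fb)x^2+(5p-2fa)y^2-(4r+3f+3f^2)xy\\
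&+(2p+4bq-6fa-4fp)x+(2q+4ap-6fb-4fq)y\\
&+r+aq+bp+3pq-8f(ab+r).
\end{align*}
The corresponding coefficients of $F$ are $b$, $a$, $1+f$, $a+p$, $b+q$ and $ab+r$. Comparing gives \eqref{ode}.
\end{proof}

\begin{prop}\label{ratio}
Suppose that the rel disc has a Hodge plane. Then, up to exchanging $P$ and $Q$, we have $p=kq$ for a constant $k\in\C$.
\end{prop}

\begin{proof}
Write $[u]$ for the class of $u\omega$ in $H^1(X\setminus\Sigma,\C)/\C\omega$, and $\nabla$ for the time derivative of such classes. The classes $[x],[y],[U],[V]$ are independent. Indeed, suppose that $u\omega=d\varphi$ for a linear combination $u$ of $1,x,y,U,V$. Then $\varphi$ has at most simple poles at $P$ and $Q$. It is constant since $X$ is not hyperelliptic, and so the combination is trivial.

By \eqref{Dxy}, and modulo constants,
\[
D_PV=2y(U-2fy-p)-(2yU+3fx)=-4fV+fx-2py .
\]
There is a symmetric formula for $D_QU$. Proposition \ref{derive}(3) now gives
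\[
\begin{aligned}
(\nabla+2f)[x]&=[V], &\qquad (\nabla+4f)[V]&=f[x]-2p[y],\\
(\nabla+2f)[y]&=[U], & (\nabla+4f)[U]&=f[y]-2q[x].
\end{aligned}
\]
Up to exchanging $P$ and $Q$ and rescaling, the holomorphic form in the Hodge plane $W$ has class $\xi=[x]+\lambda[y]$, where $\lambda$ depends on time. The image of $W\otimes\C$ contains $\xi$ as well as
\begin{align*}
\xi_1&=(\nabla+2f)\xi=[V]+\lambda[U]+\dot\lambda[y],\\
\xi_2&=(\nabla+4f)\xi_1-f\xi=2\dot\lambda[U]-2\lambda q[x]+(\ddot\lambda+2f\dot\lambda-2p)[y].
\end{align*}
This image is therefore spanned by $\xi$ and $\xi_1$. Since $\xi_2$ does not involve $[V]$, it is a multiple of $\xi$. This means that $\dot\lambda=0$ and $p=\lambda^2q$.
\end{proof}

\begin{prop}\label{local22}
If a rel disc of nonhyperelliptic surfaces in $\Hodd$ has a Hodge plane, then its surfaces admit a Prym involution.
\end{prop}

\begin{proof}
It suffices to reach a normal form \eqref{normal} with $a=b$ and $p=q$. Then $(x,y)\mapsto(y,x)$ preserves $F$. It negates $\omega$ and $(x+y)\omega$ and fixes $(x-y)\omega$, so it is a Prym involution.

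By Proposition \ref{ratio}, $p=kq$. For $\zeta^3=1$, the substitution $(x,y)\mapsto(\zeta x,\zeta^2y)$ preserves the shape of \eqref{normal} and replaces $k$ by $k/\zeta$. We may thus assume that $k=1$ or $k^3\neq1$.

All equalities below are identities in time. Note that $bq=0$ implies $q=0$, by the equation for $\dot b$. It follows that $f\ne0$: otherwise \eqref{ode} gives in turn $r=0$, $pq=0$, $p=0$ and $bq=0$, so that $G=0$.

Set $A=a-kb$ and $B=b-k^2a$. The equations for $\dot a$ and $\dot b$, and the identity $\dot p=k\dot q$, give
\begin{equation}\label{AB}
\dot A=-2fA,\qquad \dot B=5(1-k^3)q-2fB,\qquad qB=fA.
\end{equation}
Suppose that $A=0$. If $k=1$, then $a=b$ and $p=q$. If $k^3\neq1$, the last equation reads $bq=0$. Then $p=q=0$, and the equation for $\dot q$ gives $b=0$, hence $a=0$. In both cases we are done.

It remains to exclude $A\ne0$. We solve the system in terms of $A$ and let $A$ tend to $0$. Near a point where $fA$ does not vanish, $s=\sqrt A$ is a coordinate and $\dot s=-fs$. Write $u'=s\,du/ds=-\dot u/f$, and put $m=q/f=A/B$ and $n=r/f$.
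\begin{itemize}
\item If $k^3\neq1$, then \eqref{AB} gives $(B^2)'=4B^2-10(1-k^3)s^2$. So, for a constant $C$,
\[
B=s\sqrt{5(1-k^3)+Cs^2},\qquad m=\frac{s^2}{B},\qquad b=\frac{B+k^2s^2}{1-k^3},\qquad a=kb+s^2 .
\]
\item If $k=1$, then $m=-1$ and $b'=2b+5$. So $b=-\frac52+Cs^2$ and $a=b+s^2$.
\end{itemize}
The equations for $\dot q$, $\dot f$ and $\dot r$ become
\begin{align}
q'-4q&=m\,(3+4b/m-4ka),\label{eq:q}\\
4n&=f'-3-3f,\label{eq:n}\\
-r'&=3km^2f-4(am+kbm+ab)+(1-8f)n.\label{eq:r}
\end{align}
Since $a,b,m$ are algebraic in $s$ and \eqref{eq:q} is linear, all these functions and identities continue analytically along a path to $s=0$, which we take to end with a straight segment.

In both cases $a$, $b$, $m$ and $b/m$ are holomorphic at $s=0$, and the bracket in \eqref{eq:q} takes the value $23$ there. Let $\nu$ be the order of $m$ at $0$, so that $\nu=1$ in the first case and $\nu=0$ in the second. The operator $q\mapsto q'-4q$ multiplies $s^j$ by $j-4$. Solving \eqref{eq:q} term by term, we find that $q$ is a holomorphic function plus a multiple of $s^4\log s$, and that $f=q/m$ tends to $23/(\nu-4)$. In particular $f$, $n$ and $r=fn$ are polynomials in $s\log s$ with coefficients holomorphic at $0$, so $f'$ and $r'$ tend to $0$. Using \eqref{eq:n}, we obtain the following limits.
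\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c}
 & a,\ b & m & f & n & \text{right side of \eqref{eq:r}}\\ \hline
k^3\ne1 & 0 & 0 & -23/3 & 5 & 935/3\\
k=1 & -5/2 & -1 & -23/4 & 57/16 & 1683/16
\end{array}
\]
The left side of \eqref{eq:r} tends to $0$, a contradiction.
\end{proof}

\begin{thm}[Theorem \ref{TA}]
Every nonarithmetic, rel-invariant, rank one affine invariant orbifold $\M\subset\Hodd$ is a connected component of $\ED$ for some nonsquare $D$.
\end{thm}

\begin{proof}
In $\Hodd$, a hyperelliptic involution fixes $P$ and $Q$, so it makes $2\int_P^Q\omega$ an absolute period. This happens for only countably many points of a rel disc. Hence the nonhyperelliptic surfaces form a nonempty open subset of $\M$. By Theorem \ref{split} and Proposition \ref{local22}, each of them has a Prym involution.

Mark the surfaces over the universal cover $\tilde\M$ of $\M$, which is a connected complex manifold. The points where a given mapping class is realized by a Prym involution form a closed analytic subset of $\tilde\M$. By Baire's theorem one of these countably many subsets has an interior point, and it is then all of $\tilde\M$. Let $H^-\subset H^1(X,\R)$ be the anti-invariant subspace of that mapping class.

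The space $H^-$ is rational, has dimension 4 and contains $W_1$. So it contains all the conjugates of $W_1$. Hence $k(\M)$ is a real quadratic field and $H^-=W_1\oplus W_2$. Let $\alpha\in k(\M)$ act on $W_1$ by $\alpha$ and on $W_2$ by its Galois conjugate. This action is rational because it is Galois invariant, and $\omega$ is an eigenvector. By Theorem \ref{split} it is self-adjoint and preserves the Hodge decomposition. The elements whose dual action preserves $H_1^-(X,\Z)$ form an order $\mathcal{O}_D$ of $k(\M)$, which is proper by construction. Thus $\M\subset\ED$, and $D$ is not a square.

Finally, $\M$ is open in $\ED$ by Theorem \ref{prym}. It is also closed and connected, so it is a connected component.
\end{proof}

\section{The stratum $\mathcal{H}(3,1)$}\label{H31}

\begin{prop}\label{local31}
No rel disc in $\HH(3,1)$ has a Hodge plane.
\end{prop}

\begin{proof}
Let $P$ be the triple zero and $Q$ the simple one. Suppose that $W$ is a Hodge plane, with holomorphic form $u\omega$. Each fiber carries a nonzero holomorphic form orthogonal to $\overline{\omega}$ and $\overline{u\omega}$. So the orthogonal complement $W'$ of $W_1\oplus W$ is a second Hodge plane. Let $v\omega$ be its holomorphic form.

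By Proposition \ref{derive}, the form
\[
\theta=(D_Pu)\,\omega=(D_Qu)\,\omega-du
\]
is holomorphic away from $Q$, differs from $-du$ by a holomorphic form near $Q$, and has its class in $W\otimes\C$. It is thus orthogonal to $v\omega$, and the Riemann bilinear relation gives
\[
\Res_Q(uv\,\omega)=0 .
\]
At $Q$, the form $\omega$ has a simple zero while $u$ and $v$ have at most simple poles. So one of $u,v$ is regular at $Q$. By analyticity and symmetry, we may assume that $u$ is regular at $Q$ for all $t$. Then $\theta$ is holomorphic, hence proportional to $u\omega$. Multiplying $u$ by a nonvanishing function of $t$, we arrange that $D_Pu=0$.

The only pole of $u$ is $P$, and its order is 2 or 3. If it were 2, then $P$ would be a Weierstrass point of a hyperelliptic curve, and $\omega$ would vanish there to even order. So the order is 3, and $\C(X)$ has degree 3 over $\C(u)$. The function $du/\omega$ has a pole of order 7 at $P$, so it does not belong to $\C(u)$. Hence $u$ and $du/\omega$ generate $\C(X)$.

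Now expand in the coordinate $w$ of Proposition \ref{derive}(2). Neither $u$ nor $\omega=d(w^4)$ depends on $t$. So the fields $\C(X_t)$ are one and the same subfield of $\C((w))$, and the surfaces $(X_t,\omega_t)$ are all isomorphic. This is absurd: one surface has countably many relative periods, whereas $t$ ranges over a disc.
\end{proof}

\begin{thm}[Theorem \ref{TB}]
Every rel-invariant, rank one affine invariant orbifold $\M\subset\HH(3,1)$ is arithmetic.
\end{thm}

\begin{proof}
Otherwise Theorem \ref{split} provides a Hodge plane $W_2$ on a rel disc in $\M$, which contradicts Proposition \ref{local31}.
\end{proof}

\begin{thebibliography}{McM13}

\bibitem[Ap]{Ap} P. Apisa, \emph{Rank one orbit closures in $\mathcal{H}^{hyp}(g-1,g-1)$}, Geom. Funct. Anal. 29 (2019), 1617--1637.

\bibitem[AN]{AN} D. Aulicino and D.-M. Nguyen, \emph{Rank 2 affine manifolds in genus 3}, arXiv:1612.06970.

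\bibitem[Ca]{Ca} K. Calta, \emph{Veech surfaces and complete periodicity in genus two}, J. Amer. Math. Soc. 17 (2004), 871--908.

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015), 673--721.

\bibitem[Fi]{Fi} S. Filip, \emph{Semisimplicity and rigidity of the Kontsevich--Zorich cocycle}, Invent. Math. 205 (2016), 617--670.

\bibitem[KK]{KK} A. Kokotov and D. Korotkin, \emph{Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula}, J. Differential Geom. 82 (2009), 35--100.

\bibitem[Kr]{Kr} I. Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. 47 (1994), 437--475.

\bibitem[LN]{LN} E. Lanneau and D.-M. Nguyen, \emph{Complete periodicity of Prym eigenforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 87--130; arXiv:1301.0783.

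\bibitem[McM06]{McM06} C. McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. 133 (2006), 569--590.

\bibitem[McM07]{McM07} C. McMullen, \emph{Dynamics of $SL_2(\R)$ over moduli space in genus two}, Ann. of Math. 165 (2007), 397--456.

\bibitem[McM13]{McM13} C. McMullen, \emph{Navigating moduli space with complex twists}, J. Eur. Math. Soc. 15 (2013), 1223--1243.

\bibitem[MW]{MW} M. Mirzakhani and A. Wright, \emph{Full rank affine invariant submanifolds}, Duke Math. J. 167 (2018), 1--40.

\bibitem[M\"o]{Mo} M. M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006), 327--344.

\bibitem[Wi]{Wi} K. Winsor, \emph{Saturated orbit closures in the Hodge bundle}, arXiv:2210.08795.

\bibitem[Wr]{Wr} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014), 1323--1341.

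\bibitem[Ya]{Ya} R. Yang, \emph{Rank and rel in strata of Abelian differentials}, arXiv:2611.25118.

\bibitem[Yg]{Yg} F. Ygouf, \emph{Nonarithmetic affine invariant orbifolds in $\mathcal{H}^{odd}(2,2)$ and $\mathcal{H}(3,1)$}, arXiv:2002.02004.

\end{thebibliography}

\end{document}
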